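# A short proof of the Brownian bridge limit for geodesics and polymers in the KPZ upper tail

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganguly, Hegde and Zhang proved that the directed landscape geodesic and the continuum directed random polymer, conditioned on a large weight or free energy, rescale to a Brownian bridge. We give one short proof of both theorems, in the uniform topology. Gaussian convexity gives the tail ratios, and a single resampling localizes the path. The limit law is then determined by shear invariance.

## 1. Introduction

We treat two models together. Each is given by a random field $\mathcal H(x,s;y,t)$, $s<t$, and a random path $\gamma\in C[0,1]$ with $\gamma(0)=\gamma(1)=0$.

* **Zero temperature.** $\mathcal H$ is the directed landscape [DOV], and $\gamma$ is the almost surely unique geodesic from $(0,0)$ to $(0,1)$.
* **Positive temperature.** $\mathcal H=\log\mathcal Z$, where
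$$\partial_t\mathcal Z=\tfrac14\partial_y^2\mathcal Z+\xi\mathcal Z,\qquad \mathcal Z(x,s;\cdot,s)=\delta_x,$$
and $\xi$ is space-time white noise. Given $\mathcal Z$, the path $\gamma$ is sampled from the continuum polymer measure [AKQ2]. Its values at times $0=t_0<t_1<\dots<t_{d+1}=1$ have density proportional to $\prod_i\mathcal Z(x_{i-1},t_{i-1};x_i,t_i)$, with $x_0=x_{d+1}=0$.

Let $\mathbb P$ be the joint law of the field and the path, and put
$$F=\mathcal H(0,0;0,1),\qquad p(L)=\mathbb P(F>L),\qquad \mathbb P_L=\mathbb P(\,\cdot\mid F>L).$$

**Theorem** ([GHZ, Theorems 1.1 and 1.2]). *In both models, as $L\to\infty$, the law of $2L^{1/4}\gamma$ under $\mathbb P_L$ converges weakly to that of a standard Brownian bridge, in the topology of uniform convergence on $[0,1]$.*

### Previous work

Basu and Ganguly [BG] showed that geodesics in exponential last passage percolation fluctuate diffusively under an upper large deviation. For the directed landscape, Liu [Liu] proved a one-point Gaussian limit using exact formulas. Liu and Wang [LW] obtained a related multi-point limit for the KPZ fixed point and conjectured the Brownian bridge limit.

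The theorem is due to Ganguly, Hegde and Zhang [GHZ], and theirs is the only proof I know of. See [LLY, §1.1] for later work on upper-tail conditioning.

The proof in [GHZ] starts from the tent shape of the conditioned profile and the sharp tail bounds of [GH]. It establishes coalescence using two-path partition functions, and decouples different times using the shift invariance of [BGW]. It then compares the probabilities that the path visits different microscopic windows. The paper has twelve sections and three appendices.

### What is new

The contribution here is the proof, which uses none of those ingredients and no result of [GHZ] or [GH]. It has three new steps.

1. Ehrhard's inequality turns the leading order of $\log p(L)$ into the required tail ratios (Lemma 1).
2. If the path has two separated, nearly optimal positions at some time, resampling between them raises $F$ more cheaply than the tail ratios permit. Hence the path is localized (Lemma 3).
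3. By localization, shear invariance becomes a translation invariance of the limiting law of the pair (height, path). This invariance and the exponential tail of the height force the path to be Gaussian (Section 6).

The proof also shows that $2\sqrt L(F-L)$ converges jointly to a standard exponential variable independent of the bridge. It recovers the quenched localization scale $L^{-1/2}\log L$ of [GHZ], as a moment bound uniform over $t\in[0,1]$ (Lemma 4). The other auxiliary estimates of [GHZ], such as coalescence and the explicit error in the tail ratio, are neither needed nor reproved.

### Borrowed ideas

Two ideas come from [GHZ]: bounding transversal fluctuations by combining shears with tail ratios, and passing through localization to get polymer tightness. Resampling between the extreme points of a random set is the stopping-domain device of Corwin and Hammond [CH1]. The concavity in Lemma 1 was used for lower tails by Paouris and Valettas [PV], and for polymer partition functions and their limits by Liu and Xie [LX]. Studying a maximizer through linear perturbations of the maximum goes back at least to Pimentel [Pim].

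### Notation

We write $\langle\cdot\rangle$ for expectation over the path given the field, and $\bar\gamma(t)=\langle\gamma(t)\rangle$. At zero temperature $\bar\gamma=\gamma$. The norm of $L^q(\mathbb P_L)$, $q\ge1$, is $\|\cdot\|_q$. Throughout, $L$ is large, and constants do not depend on $L$.

## 2. Standard inputs

Our $\mathcal Z(x,s;y,t)$ equals $2\tilde{\mathcal Z}(2x,2s;2y,2t)$, where $\tilde{\mathcal Z}$ solves the equation with the usual coefficient $\frac12$. We quote all facts in our normalization. Each holds in both models.

**(A) Composition and symmetries** ([DOV, §10], [AKQ2, Theorem 3.1], [AJRS, §2]). The field $\mathcal H$ is continuous. For $s<t<u$, the value $\mathcal H(x,s;y,u)$ is obtained from
$$z\mapsto \mathcal H(x,s;z,t)+\mathcal H(z,t;y,u)$$
by taking $\max$ at zero temperature and $\log\int\exp$ at positive temperature. The fields $\mathcal H(\cdot,s;\cdot,t)$ over disjoint intervals $(s,t)$ are independent. For fixed $s<t$, the field
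$$(x,y)\mapsto \mathcal H(x,s;y,t)+\frac{(y-x)^2}{t-s}$$
is stationary on $\mathbb R^2$. Finally, $\mathcal H(\cdot,t;0,1)$ has the law of $\mathcal H(0,0;\cdot,1-t)$.

**(B) Brownian lower bound.** Fix $t>0$ and $a<b$, and let $f=\mathcal H(0,0;\cdot,t)$. Given $f$ outside $(a,b)$, its restriction to $[a,b]$ stochastically dominates a Brownian bridge of variance parameter $2$ from $(a,f(a))$ to $(b,f(b))$.

Indeed, up to scaling, $f$ is the top curve of the parabolic Airy line ensemble [CH1] or of the KPZ line ensemble ([CH2, Theorem 2.15]; for all $t>0$ see also [Nic, §1.2]). By the Gibbs property, it is conditionally a Brownian bridge repelled from below by the second curve. Removing that curve lowers it stochastically (Lemma 2.6 in each of [CH1] and [CH2]).

**(C) Convexity.** $F$ is a limit in law of convex functions of finite-dimensional standard Gaussian vectors.

At zero temperature, $F$ has the GUE Tracy–Widom law [DOV, TW], and the top eigenvalue of a Hermitian matrix is convex in its entries. At positive temperature, $F$ is the limit of centered point-to-point log-partition functions of lattice polymers with Gaussian weights [AKQ1]. Each of these is the logarithm of a sum of exponentials of linear forms, and so is convex.

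**(D) Leading order of the tail.** $-\log p(L)\sim\frac43L^{3/2}$.

For the Tracy–Widom law this is classical [TW]. At positive temperature, the two-sided integer moment bounds of [CG, §4] give
$$\log\mathbb Ee^{nF}=n^3/12+O(n\log n).$$
Let $F^+=\max(F,0)$. Since $\mathbb Ee^{\theta F^+}$ is monotone in $\theta$, we get
$$L^{-3/2}\log \mathbb E e^{\theta\sqrt L F^+}\to \max(\theta,0)^3/12$$
for $\theta>0$. The same limit holds trivially for $\theta\le0$. It is finite and differentiable in $\theta$, with Legendre transform $\frac43x^{3/2}$ for $x\ge0$. The Gärtner–Ellis theorem [DZ, Theorem 2.3.6], applied to $F^+/L$, gives (D).

We also use **Ehrhard's inequality** [Ehr]. Let $\Phi$ be the standard normal distribution function and $\mathsf g$ the standard Gaussian measure on $\mathbb R^n$. For nonempty convex sets $A,B$ and $0<\theta<1$,
$$\Phi^{-1}\big(\mathsf g(\theta A+(1-\theta)B)\big)\ge\theta\,\Phi^{-1}(\mathsf g(A))+(1-\theta)\,\Phi^{-1}(\mathsf g(B)).$$

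## 3. Tail ratios

**Lemma 1.** *For each $y\in\mathbb R$,*
$$p\big(L+y/(2\sqrt L)\big)/p(L)\to e^{-y}.\tag{1}$$
*Moreover, for all large $L$ and all $u\ge0$,*
$$p(L+u)\le e^{-u\sqrt L}\,p(L).\tag{2}$$

*Proof.* If $f$ is convex, Ehrhard's inequality applied to its sublevel sets shows that $a\mapsto\Phi^{-1}(\mathsf g(f\le a))$ is concave. The concavity inequality passes to limits in law at continuity points, and then to all points by right continuity. So by (C) and (D), the function $\psi=\Phi^{-1}(1-p)$ is finite and concave on some half-line $[L_0,\infty)$.

Since $-\log(1-\Phi(z))\sim z^2/2$, (D) gives $\psi(L)\sim\sqrt{8/3}\,L^{3/4}$. By concavity, the right derivative satisfies
$$\frac{\psi(L+\varepsilon L)-\psi(L)}{\varepsilon L}\le\psi'(L)\le\frac{\psi(L)-\psi(L-\varepsilon L)}{\varepsilon L}.$$
Letting $L\to\infty$ and then $\varepsilon\to0$ gives $\psi'(L)\sim\frac34\sqrt{8/3}\,L^{-1/4}$. Hence
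$$(-\log p)'(L)=\frac{\Phi'(\psi(L))}{1-\Phi(\psi(L))}\,\psi'(L)\sim\psi(L)\psi'(L)\sim2\sqrt L .$$
As $\log p$ is locally Lipschitz for large $L$, both claims follow by integration. ∎

## 4. Shearing

Fix times $0=t_0<t_1<\dots<t_{d+1}=1$. Give $\mathbb R^d$ the inner product and norm
$$h\cdot x=\sum_{i=1}^{d+1}\frac{(h_i-h_{i-1})(x_i-x_{i-1})}{t_i-t_{i-1}},\qquad |x|^2=x\cdot x,$$
where coordinates with index $0$ or $d+1$ are zero. The values of a standard Brownian bridge at $t_1,\dots,t_d$ have density proportional to $e^{-|x|^2/2}$. Put
$$W(x)=\sum_{i=1}^{d+1}\mathcal H(x_{i-1},t_{i-1};x_i,t_i),\qquad X=(\gamma(t_1),\dots,\gamma(t_d)),\qquad \bar X=\langle X\rangle .$$

At zero temperature, $F=\max W$ and $X$ is the maximizer. The maximizer is almost surely unique, because any maximizer extends to a geodesic by concatenation. At positive temperature, $F=\log\int e^W$ and $X$ has quenched density $e^{W-F}$.

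For $h\in\mathbb R^d$ let
$$W_h(x)=W(x)+2h\cdot x-|h|^2 .$$
Define $F_h$ and $\bar X_h$ from $W_h$ as $F$ and $\bar X$ are defined from $W$. By (A), the field $W(x)+|x|^2$ is stationary on $\mathbb R^d$. Therefore
$$x\mapsto W_h(x+h)=W(x+h)+|x+h|^2-|x|^2$$
has the law of $W$, and
$$(F_h,\ \bar X_h-h)\overset{d}{=}(F,\ \bar X).\tag{3}$$

At positive temperature,
$$e^{F_h-F}=\big\langle e^{2h\cdot X-|h|^2}\big\rangle .\tag{4}$$
This is almost surely finite for each $h$, so the quenched means above exist. In both models,
$$2h\cdot\bar X-|h|^2\ \le\ F_h-F\ \le\ 2h\cdot\bar X_h-|h|^2 .\tag{5}$$
At zero temperature, (5) says that $F_h\ge W_h(\bar X)$ and $F\ge W(\bar X_h)$. At positive temperature, the first inequality is Jensen's inequality in (4). The second follows by exchanging the roles of $W$ and $W_h$.

**Lemma 2.** *For all large $L$, every choice of times and every $h$,*
$$\mathbb E_L\,e^{L^{1/4}h\cdot\bar X}\le2e^{|h|^2/2},\qquad \mathbb E_L\,e^{2h\cdot X}\le2e^{|h|^2}.\tag{6}$$
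*Consequently, for $q\ge1$ and $s,t\in[0,1]$,*
$$\|\bar\gamma(t)-\bar\gamma(s)\|_q\le C_qL^{-1/4}|t-s|^{1/2},\qquad\|\gamma(t)-\gamma(s)\|_q\le C_q|t-s|^{1/2}.\tag{7}$$

*Proof.* By (3) and (2), for $u\ge0$,
$$\mathbb P_L(F_h-F>u)\le \mathbb P(F_h>L+u)/p(L)\le e^{-u\sqrt L}.$$
Hence $\mathbb E_Le^{\theta(F_h-F)}\le2$ for $0\le\theta\le\sqrt L/2$.

For the first bound in (6), take $\theta=\sqrt L/2$, use (5), and replace $h$ by $L^{-1/4}h$. For the second, take $\theta=1$ and use (4) at positive temperature and (5) at zero temperature.

For (7), let $s<t$ be among the $t_i$. Let $h$ consist of the values of the function that vanishes at $0$ and has derivative $\mathbf 1_{[s,t]}-(t-s)$. Then $h\cdot X=\gamma(t)-\gamma(s)$ and $|h|^2\le t-s$. Now apply (6) to $\pm h/\sqrt{t-s}$. ∎

## 5. Localization and tightness

For $0<t<1$ let
$$S_t(x)=\mathcal H(0,0;x,t)+\mathcal H(x,t;0,1).$$
Then $F=\max S_t$ at zero temperature and $F=\log\int e^{S_t}$ at positive temperature.

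**Lemma 3.** *Fix $K\ge1$, and put*
$$N_t=\{x:S_t(x)>L-K\log L\},\qquad r=6(K+2)^2L^{-1/2}\log L .$$
*For all large $L$ and all $t\in(0,1)$,*
$$\mathbb P(\operatorname{diam}N_t>r)\le e^{-\sqrt L}\,p(L).$$

*Proof.* Fix a finite set $D\subset\mathbb Q$. For $a,b\in D$ with $b-a>r$, let $E_{a,b}$ be the event that $a$ and $b$ are the smallest and largest points of $N_t\cap D$. These events are disjoint, and their union is $\{\operatorname{diam}(N_t\cap D)>r\}$.

Since $b-a>1/L$, in both models
$$F\ge\frac1{b-a}\int_a^bS_t(x)\,dx-\log L .\tag{8}$$
At positive temperature this is Jensen's inequality.

Condition on the two independent summands of $S_t$ outside $(a,b)$. This determines whether $E_{a,b}$ occurs. By (B), $S_t$ on $[a,b]$ then stochastically dominates its linear interpolation between $a$ and $b$ plus a centered Brownian bridge of variance parameter $4$. The average of that bridge over $[a,b]$ is a centered Gaussian variable of variance $(b-a)/3\ge r/3$. On $E_{a,b}$, the linear interpolation exceeds $L-K\log L$. So (8) gives
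$$\mathbb P(E_{a,b},\ F>L+\log L)\ge(1-\Phi(z))\,\mathbb P(E_{a,b}),\qquad z=\frac{(K+2)\log L}{\sqrt{r/3}} .$$

Here $z^2=\frac12\sqrt L\log L$, and $1-\Phi(z)\ge e^{-z^2}$ for large $L$. Summing over $a,b$ and using (2),
$$\mathbb P(\operatorname{diam}(N_t\cap D)>r)\le e^{\frac12\sqrt L\log L}\,p(L+\log L)\le e^{-\frac12\sqrt L\log L}\,p(L).$$
Let $D$ increase to $\mathbb Q$. Since $N_t$ is open, the lemma follows. ∎

**Lemma 4.** *For each $q\ge1$ and all large $L$,*
$$\sup_{t\in[0,1]}\|\gamma(t)-\bar\gamma(t)\|_q\le C_qL^{-1/2}\log L.$$

*Proof.* Only positive temperature and $0<t<1$ need an argument. Take $K=q+1$ in Lemma 3. On $\{F>L\}$, the quenched density $e^{S_t-F}$ of $\gamma(t)$ is at most $L^{-K}$ outside $N_t$. By (7) with $s=0$ and Markov's inequality,
$$\mathbb P_L(\gamma(t)\notin N_t)\le2L\cdot L^{-K}+\mathbb P_L(|\gamma(t)|>L)\le C_qL^{-q}.$$

Let $\gamma'$ be a second path, sampled independently in the same field, and let $\Delta=\gamma(t)-\gamma'(t)$. The last display and Lemma 3 give $\mathbb P_L(|\Delta|>r)\le C_qL^{-q}$. By Jensen's inequality, Cauchy–Schwarz and (7),
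$$\|\gamma(t)-\bar\gamma(t)\|_q\le\|\Delta\|_q\le r+\|\Delta\|_{2q}\,\mathbb P_L(|\Delta|>r)^{1/(2q)}\le r+C_qL^{-1/2}.$$
This is the claimed bound. ∎

**Corollary 5.** *The laws of $L^{1/4}\gamma$ under $\mathbb P_L$, for large $L$, are tight in $C[0,1]$.*

*Proof.* Let $\rho=\gamma-\bar\gamma$. By Lemma 4 and (7),
$$\|\rho(t)-\rho(s)\|_{16}\le C\min\big(L^{-1/3},|t-s|^{1/2}\big)\le CL^{-1/4}|t-s|^{1/8},$$
where we used $\min(a,b)\le a^{3/4}b^{1/4}$. Adding the first bound in (7) gives
$$\mathbb E_L\big|L^{1/4}(\gamma(t)-\gamma(s))\big|^{16}\le C|t-s|^2 .$$
Since $\gamma(0)=0$, Kolmogorov's tightness criterion applies. ∎

## 6. The Gaussian limit

Fix times $t_1,\dots,t_d$ as in Section 4. Constants may now depend on them. By adding a time if necessary, we may assume that $d=2n$ is even. Put
$$\lambda=2\sqrt L,\qquad\sigma=\sqrt{2\lambda}=2L^{1/4},\qquad Y=\lambda(F-L),\qquad V=\sigma\bar X .$$

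For fixed $a\in\mathbb R$, the event $\{Y>a\}$ is $\{F>L+a/\lambda\}$. We use (1), and Chebyshev's inequality with (7) at level $L+a/\lambda$. They give, for large $L$ and all $b>0$,
$$\mathbb P(Y>a)\sim e^{-a}p(L),\qquad\mathbb P(Y>a,\ |V|>b)\le C_a\,b^{-2}p(L).\tag{9}$$

For fixed $g\in\mathbb R^d$ let $h=g/\sigma$, $Y_g=\lambda(F_h-L)$ and $V_g=\sigma\bar X_h$. Then (3) and (5) become
$$(Y_g,\ V_g-g)\overset d=(Y,V),\tag{10}$$
$$g\cdot V-\tfrac12|g|^2\le Y_g-Y\le g\cdot V_g-\tfrac12|g|^2.\tag{11}$$

Define a homeomorphism of $\mathbb R\times\mathbb R^d$ by
$$T_g(y,v)=\big(y+g\cdot v-\tfrac12|g|^2,\ v-g\big).$$
Its inverse is $T_{-g}$. The next lemma says that in the upper tail, shearing the field acts on $(Y,V)$ by this deterministic map. Call an event *negligible* if its probability is $o(p(L))$.

**Lemma 6.** *Fix $g$ and $A,\varepsilon>0$, and let $\mathcal A=\{Y>-A,\ |V|<A\}$. On $\mathcal A$, outside a negligible event, $(Y_g,V_g-g)$ is within distance $\varepsilon$ of $T_g(Y,V)$.*

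*Proof.* By (11), the distance is at most $(1+|g|)\,|V_g-V|$. So it suffices to show that $\mathcal A\cap\{|V_g-V|>\delta\}$ is negligible for each $\delta>0$.

*Zero temperature.* By (11), on $\mathcal A$ we have $Y_g>-A'$ for a constant $A'$. By (10) and (9),
$$\mathbb P(Y_g>-A',\ |\bar X_h-h|>1)=\mathbb P(Y>-A',\ |V|>\sigma)=o(p(L)).$$
Since $h\to0$, on the rest of $\mathcal A$ we have, for large $L$,
$$W(\bar X)=F>L-1,\qquad W(\bar X_h)=F_h-2h\cdot\bar X_h+|h|^2>L-1.$$

By (A), $S_{t_i}(x_i)\ge W(x)$ for all $x$ and $i$. So the $i$th coordinates of $\bar X$ and $\bar X_h$ both lie in the set $N_{t_i}$ of Lemma 3, with $K=1$. Outside a further negligible event, that lemma gives $|V_g-V|\le C\sigma r\to0$.

*Positive temperature.* With $R=X-\bar X$,
$$\bar X_h-\bar X=\frac{\langle R\,e^{2h\cdot R}\rangle}{\langle e^{2h\cdot R}\rangle}.$$
The denominator is at least $1$ by Jensen's inequality. Let $L'=L-A/\lambda$ and take norms under $\mathbb P_{L'}$. By Hölder's inequality, Lemma 4 and (6),
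$$\mathbb E_{L'}|V_g-V|\le\sigma\,\big\||R|\big\|_2\,\big\|e^{2h\cdot X}\big\|_4\,\big\|e^{-2h\cdot\bar X}\big\|_4\le CL^{-1/4}\log L\to0 .$$
Since $\mathcal A\subset\{F>L'\}$ and $p(L')=O(p(L))$, Markov's inequality completes the proof. ∎

**Proposition 7.** *Under $\mathbb P_L$, the pair $(Y,V)$ converges in law to the probability measure with density proportional to $\mathbf 1_{\{y>0\}}\,e^{-y}\,e^{-|v|^2/2}$.*

*Proof.* **Step 1: subsequential limits.** Define measures on $\mathbb R\times\mathbb R^d$ by
$$\mu_L=\mathbb P((Y,V)\in\cdot\,)/p(L).$$
The restriction of $\mu_L$ to $\{y>0\}$ is the law of $(Y,V)$ under $\mathbb P_L$.

By (9), the restrictions of $\mu_L$ to each half-space $\{y>a\}$ are tight as $L\to\infty$, and their masses tend to $e^{-a}$. So every sequence $L\to\infty$ has a subsequence along which $\mu_L$ converges vaguely to a locally finite measure $\mu$. By tightness, the first marginal of $\mu$ is $e^{-y}dy$, and the restrictions to $\{y>0\}$ converge weakly. It remains to identify $\mu$.

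**Step 2: $\mu$ is invariant under every $T_g$.** Let $\varphi\ge0$ be continuous with compact support, and let $\omega$ be its modulus of continuity. Choose $A$ so that $\varphi\circ T_g$ vanishes outside $\{y>-A,\ |v|<A\}$. By Lemma 6,
$$\mathbb E\,\varphi(T_g(Y,V))\le\mathbb E\,\varphi(Y_g,V_g-g)+\omega(\varepsilon)\,\mathbb P(Y>-A)+o(p(L)).$$
By (10), the first term on the right equals $\mathbb E\,\varphi(Y,V)$. Divide by $p(L)$, pass to the limit along the subsequence, and let $\varepsilon\to0$. This gives
$$\int\varphi\circ T_g\,d\mu\le\int\varphi\,d\mu.$$
The same inequality for $\varphi\circ T_g$ and $-g$ gives the reverse bound.

**Step 3: the invariance determines $\mu$.** The map $T_g$ preserves $u=y+\frac12|v|^2$. In the coordinates $(u,v)$ it is the translation $(u,v)\mapsto(u,v-g)$. A locally finite translation-invariant measure on $\mathbb R^d$ is a multiple of Lebesgue measure. So in these coordinates $\mu=\nu(du)\,dv$ for some measure $\nu$ on $\mathbb R$.

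Let $G(a)=\nu((a,\infty))$. For every Borel set $B\subset\mathbb R^d$,
$$\mu(y>a,\ v\in B)=\int_BG\big(a+\tfrac12|v|^2\big)\,dv .\tag{12}$$
Take $B=\mathbb R^{2n}$ and use polar coordinates with $s=\frac12|v|^2$. For a constant $c>0$ and all $a\in\mathbb R$,
$$e^{-a}=c\int_0^\infty G(a+s)\frac{s^{n-1}}{(n-1)!}\,ds=c\,(I^nG)(a),\qquad\text{where }(If)(a)=\int_a^\infty f .$$

If $f\ge0$ is nonincreasing and $(If)(a)=e^{-a}$ for all $a$, then $f(a)=e^{-a}$. Applying this $n$ times gives $G(a)=e^{-a}/c$. So (12) reads
$$\mu(y>a,\ v\in B)=\frac{e^{-a}}{c}\int_Be^{-|v|^2/2}\,dv .$$
Taking $B=\mathbb R^d$ shows that $c$ is the Gaussian normalizing constant. Thus every subsequential limit is the stated one. ∎

**Proof of the theorem.** By Lemma 4, $\sigma(X-\bar X)\to0$ in probability under $\mathbb P_L$. Proposition 7 then shows that
$$2L^{1/4}(\gamma(t_1),\dots,\gamma(t_d))=\sigma X$$
converges to the law with density proportional to $e^{-|v|^2/2}$. This is the law of a standard Brownian bridge at times $t_1,\dots,t_d$. Corollary 5 upgrades finite-dimensional convergence to weak convergence in $C[0,1]$. By Proposition 7, the convergence holds jointly with that of $2\sqrt L(F-L)$ to an independent standard exponential variable. ∎
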